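\documentclass[12pt,a4paper,leqno]{article}
\usepackage{a4wide,latexsym,amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\medskip\par\noindent{\bf #1}\ }{\hfill$\Box$\medskip\par}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P^1(\mathbb C)}
\newcommand{\ff}{\mathcal F}
\newcommand{\cd}{\mathcal D}
\newcommand{\mm}{\mathcal M}
\newcommand{\cs}{\mathcal S}
\newcommand{\rr}{\mathcal R}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On the stability criterion for the generalized Riemann-Hilbert problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
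\maketitle

\begin{abstract}
Bolibruch, Malek and Mitschi proved that generalized monodromy data can be realized with minimal Poincar\'e ranks when they admit a stable pair and one singular point is without roots. We give a short proof of this theorem, with arbitrary ramification at the other points. A Wronskian shows that a stable pair of sufficiently negative degree has no sections, and a maximal enlargement without sections is trivial up to a twist. No splitting type and no matrix factorization is needed.
\end{abstract}

\noindent
It is easy to glue prescribed local differential systems into a vector bundle with a connection on the Riemann sphere. The difficulty in inverse monodromy problems is to make this bundle trivial without raising the order of any pole.

\medskip\noindent
For simple poles this is the classical Riemann-Hilbert problem. Bolibruch and Kostov solved it for irreducible monodromy (see \cite{AB}), and Bolibruch \cite{Bol} later weakened irreducibility to the existence of a stable pair. Bolibruch, Malek and Mitschi extended the latter criterion to irregular singularities in \cite[Theorem 2]{BMM}, and we know of no other proof in that generality. They multiply the exponents by a large integer, separate them by explicit amounts, split the bundle by the Birkhoff-Grothendieck theorem, bound the gaps in the splitting type, and move that type across a formal series with Bolibruch's permutation lemma. Further arguments deal with general monodromy eigenvalues and with ramification. On the gap estimate see also \cite{GS}, \cite{GV}, and on the permutation lemma see \cite{CC}.

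\medskip\noindent
The proof below reduces the theorem to finding a suitable bundle {\it without global sections}. Such a bundle can be enlarged to a trivial one, and the size of the enlargement is read off from its degree. We thereby dispense with the splitting theorem, the gap estimate, the permutation lemma and Sauvage's lemma. A single degree formula covers all eigenvalues and all ramification. Beyond the formal solutions that enter the statement, we use only the residue theorem and Riemann's inequality $\dim H^0(E)\ge\deg E+\rk E$ for a bundle $E$ on $\pp$.

\medskip\noindent
Several ideas come from earlier work. The dilation of the exponents is that of \cite{Bol} and \cite{BMM}, and real weights are familiar from Simpson's filtered local systems \cite{Sim}. Closest to our enlargement step is the treatment of irreducible logarithmic connections by Esnault and Viehweg \cite{EV}, following Gabber. They raise a bounded negative degree to zero one unit at a time, while controlling the Harder-Narasimhan filtration. We replace this induction by one maximal choice, in the spirit of the classical construction of reduced bases of polynomial modules. Counting the zeros and poles of a Wronskian is also classical, notably in estimates for apparent singularities (cf.\ \cite{Oh}).

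\medskip\noindent
Section 1 describes the formal solutions and the subsystems at a singular point.

\smallskip\noindent
Section 2 recalls the problem, defines the bundles attached to it and computes their degrees.

\smallskip\noindent
Section 3 contains the theorem and its proof.

\section{Formal Data at a Singular Point}

\subsection{Formal solutions}

Let $z$ be a local coordinate centred at a singular point of a meromorphic system of rank $p$. By \cite{BJL}, the system has a formal fundamental matrix $\hat FH$ with $\hat F\in\GL(p,\cc((z)))$ and $H=z^{\tilde J}Ue^Q$. We write the superblocks of $H$ as Kronecker products:
\begin{equation}\label{H}
H=\bigoplus_b K_b\otimes z^{J_b},\qquad
K_b=\Bigl((\zeta^lt)^k\,e^{q_b(\zeta^lt)}\Bigr)_{0\le k,l<m_b}.
\end{equation}
Here $t=z^{1/m_b}$, $\zeta=e^{2\pi\ii/m_b}$ and $q_b\in t^{-1}\cc[t^{-1}]$, and the $q_b(\zeta^lt)$ are distinct for distinct pairs $(b,l)$. The constant matrix $J_b$, of size $s_b$, is upper triangular and commutes with its diagonal part $\diag(\rho_{b1},\dots,\rho_{bs_b})$. Moreover
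\begin{equation}\label{rho}
0\le\re\rho_{bj}<1/m_b .
\end{equation}
The point is {\it without roots} if all $m_b$ equal $1$. This includes regular singular points, where there is one superblock and $q_b=0$.

\medskip\noindent
Formal solutions have their entries in the differential ring $\rr$ obtained from $\cc((z))$ by adjoining $\log z$, the powers $z^\alpha$ and the exponentials $e^q$ (see \cite[section 3.2]{PS}). Its constants are $\cc$, it is graded by the exponentials, and the formal monodromy acts on it as a differential automorphism over $\cc((z))$.

\subsection{Subsystems}

The following consequence of the formal theory is standard.

\begin{lemma}\label{sub}
Let $W\subset\cc((z))^p$ be a subspace stabilized by the connection with fundamental matrix $H$. Then $W$ is spanned by a space of constant vectors $V=\bigoplus_b\cc^{m_b}\otimes V_b$, where each $V_b\subset\cc^{s_b}$ is invariant under $J_b$.
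\end{lemma}

\begin{proof}
Put $V=\{v\in\cc^p: Hv\in\rr\otimes W\}$. The subsystem $W$ has a formal fundamental matrix of its own, and each column of it involves a single exponential. Hence $HV$ spans $\rr\otimes W$, and $V=\bigoplus_{b,l}e_l\otimes V_{bl}$, where $(e_l)$ is the standard basis of $\cc^{m_b}$. Invariance under the formal monodromy gives $V_{b,l+1}=e^{2\pi\ii J_b}V_{bl}$, with $l$ taken modulo $m_b$. So $V_{b0}$ is invariant under $e^{2\pi\ii m_bJ_b}$. By (\ref{rho}), $J_b$ is a polynomial in this matrix. Therefore $V_{b0}$ is invariant under $J_b$, and $V_{bl}=V_{b0}$ for all $l$. Now (\ref{H}) gives $\rr\otimes W=H(\rr\otimes V)=\rr\otimes V$.
\end{proof}

\section{The Generalized Riemann-Hilbert Problem}

\subsection{The data}

A {\it reduced datum} $\mm$ in the sense of \cite{BMM} prescribes a set $\cd=\{a_1,\dots,a_n\}\subset\pp$, a representation of $\pi_1(\pp\setminus\cd)$ in $\GL(p,\cc)$, and at each $a_i$ a compatible exponential part $Q_i$, formal monodromy and set of Stokes matrices. Let $r_i\ge0$ be the degree of $Q_i$ in $1/z$, rounded up to an integer. No system with these data has Poincar\'e rank less than $r_i$ at $a_i$. A {\it solution of the generalized Riemann-Hilbert problem} is a system $dy=\omega y$ on $\pp$ with these data, holomorphic outside $\cd$, whose pole at each $a_i$ has order at most $r_i+1$.

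\medskip\noindent
As in \cite[section 2]{BMM}, the starting point is the bundle $\ff$ with meromorphic connection $\nabla$ obtained by gluing local systems that realize $\mm$. At each $a_i$ we fix a formal fundamental matrix $\hat F_iH_i$ as in section 1.

\subsection{The bundles $\ff^\lambda$}

From now on $b$ runs over the superblocks at all points of $\cd$. For an integer vector $\lambda=(\lambda_{bj})$, $1\le j\le s_b$, put
$$L_b=\diag(\lambda_{b1},\dots,\lambda_{bs_b}),\qquad \Lambda_i=\bigoplus_{b\text{ at }a_i}I_{m_b}\otimes L_b .$$
Let $\ff^\lambda$ be the sheaf of meromorphic sections $y$ of $\ff$ that are holomorphic outside $\cd$ and satisfy
\begin{equation}\label{coord}
u=z^{\Lambda_i}\hat F_i^{-1}y\in\cc[[z]]^p\quad\text{at each }a_i .
\end{equation}
A long enough truncation $\Gamma_i$ of $z^{\Lambda_i}\hat F_i^{-1}$ differs from it by a left factor $\hat F_0\in\GL(p,\cc[[z]])$. So $\ff^\lambda$ is a vector bundle with holomorphic coordinates $\Gamma_iy$ near $a_i$, and orders of zeros and poles may be computed in the formal coordinates $u$. In the coordinates $\Gamma_iy$ the formal fundamental matrix is $\hat F_0z^{\Lambda_i}H_i$, which is how the bundle $\ff^\Lambda$ is defined in \cite{BMM}.

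\begin{definition}
The vector $\lambda$ is {\rm admissible} if $\lambda_{bj}\ge\lambda_{bk}$ whenever $(J_b)_{jk}\ne0$, that is, if every $z^{L_b}J_bz^{-L_b}$ is holomorphic.
\end{definition}

\noindent
The admissible collections of \cite{BMM} are those for which, in addition, $L_b$ is scalar whenever $m_b>1$. We do not impose this restriction.

\medskip\noindent
If $\lambda$ is admissible, the pole of $\nabla$ on $\ff^\lambda$ at $a_i$ has order at most $r_i+1$. Indeed, in the coordinates (\ref{coord}) the system is the direct sum of the systems
\begin{equation}\label{sys}
z\frac{du}{dz}=\Bigl(z\frac{dK_b}{dz}K_b^{-1}\otimes I+I\otimes\bigl(L_b+z^{L_b}J_bz^{-L_b}\bigr)\Bigr)u .
\end{equation}
The operator $z^{r_i+1}d/dz$ preserves $\cc[t]e^{q_b}$, which is a free $\cc[z]$-module with basis $t^ke^{q_b}$, $0\le k<m_b$. Its matrix in that basis is $z^{r_i+1}(dK_b/dz)K_b^{-1}$, which is therefore polynomial in $z$.

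\medskip\noindent
Passing from $\ff$ to $\ff^\lambda$ does not change the meromorphic connection, nor therefore its monodromy and Stokes data. Consequently, {\it if $\lambda$ is admissible and $\ff^\lambda$ is trivial, then $\nabla$, written in a global frame of $\ff^\lambda$, solves the problem.}

\subsection{Degrees of stabilized subbundles}

Let $W\ne0$ be a subbundle of $\ff$ {\it stabilized} by $\nabla$, meaning that $\nabla$ preserves its meromorphic sections. These sections also define a subbundle $W^\lambda$ of $\ff^\lambda$, and every nonzero stabilized subbundle of $\ff^\lambda$ arises in this way. The pair $(\ff^\lambda,\nabla)$ is {\it stable} if
$$\frac{\deg W^\lambda}{\rk W}<\frac{\deg\ff^\lambda}{p}\qquad\text{for all such }W\ne\ff .$$

\noindent
Applied in the coordinates $\hat F_i^{-1}y$, Lemma \ref{sub} attaches to $W$ a subspace $V_b$ for each $b$. Let $\cs_b$ be the set of those $S\subset\{1,\dots,s_b\}$ that index a nonzero Pl\"ucker coordinate of $V_b$, with $\cs_b=\{\emptyset\}$ if $V_b=0$. Define a function of a real vector $x=(x_{bj})$, and a fixed vector $\sigma$, by
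$$\delta_W(x)=\sum_b m_b\min_{S\in\cs_b}\sum_{j\in S}x_{bj},\qquad
\sigma_{bj}=\re\rho_{bj}+\frac{m_b-1}{2m_b}.$$
Only finitely many functions $\delta_W$ occur. They are Lipschitz and positively homogeneous, and $\delta_\ff(x)=\sum m_bx_{bj}$ is linear.

\begin{lemma}\label{deg}
For every integer vector $\lambda$ one has $\deg W^\lambda=\delta_W(\lambda+\sigma)$.
\end{lemma}

\begin{proof}
Let $w\ne0$ be a meromorphic section of $\det W^\lambda$, and write $\nabla w=\eta w$. By the residue theorem,
$$\deg W^\lambda=\sum_{a\in\pp}(\ord_aw-\re\res_a\eta).$$
The terms with $a\notin\cd$ vanish, since $\nabla$ is holomorphic there. At $a_i$, in the coordinates $\hat F_i^{-1}y$, we have $w=fv$, where $f\in\cc((z))$ and $v$ is a generator of $\det V$. By (\ref{coord}),
\begin{equation}\label{ord}
\ord_{a_i}w=\ord f+\sum_{b\text{ at }a_i}m_b\min_{S\in\cs_b}\sum_{j\in S}\lambda_{bj}.
\end{equation}
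The formal section $hv$ is horizontal, where
$$h=\det(H_i|V)=\prod_{b\text{ at }a_i}(\det K_b)^{\dim V_b}\,z^{m_b\tr(J_b|V_b)},$$
so $\eta=df/f-dh/h$. By (\ref{H}), $\det K_b$ is $z^{(m_b-1)/2}$ times the exponential of a polynomial in $1/z$. The diagonal part of $J_b$ is its semisimple part, so it preserves $V_b$ and acts on the line $\det V_b$ by $\tr(J_b|V_b)$. Comparing Pl\"ucker coordinates gives $\tr(J_b|V_b)=\sum_{j\in S}\rho_{bj}$ for {\it every} $S\in\cs_b$. Hence
$$\re\res_{a_i}\eta=\ord f-\sum_{b\text{ at }a_i}m_b\sum_{j\in S_b}\sigma_{bj}$$
for every choice of sets $S_b\in\cs_b$. Subtract this from (\ref{ord}) and sum over $i$.
\end{proof}

\section{The Stability Criterion}

Since our admissible vectors include the admissible collections of \cite{BMM}, the following statement contains Theorem 2 of that paper.

\begin{theorem}\label{main}
Suppose that some point of $\cd$ is without roots, and that $(\ff^{\lambda^0},\nabla)$ is stable for some admissible $\lambda^0$. Then $\ff^{\lambda}$ is trivial for some admissible $\lambda$. In particular, the generalized Riemann-Hilbert problem for $\mm$ is solvable.
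\end{theorem}

\noindent
Let $a_1$ be without roots. The coordinates of $\lambda$ at $a_1$ are then the $p$ diagonal entries of $\Lambda_1$. We regard $\nu\in\mathbb Z^p$ as a vector supported on these coordinates, so that
\begin{equation}\label{add}
\deg\ff^{\lambda+\nu}=\deg\ff^\lambda+\nu_1+\dots+\nu_p .
\end{equation}
The proof rests on two lemmas about global sections. The first does not involve the connection.

\begin{lemma}\label{max}
If $H^0(\ff^\lambda)=0$, then $\ff^{\lambda+\nu}$ is trivial for some $\nu\in\mathbb Z_{\ge0}^p$.
\end{lemma}

\begin{proof}
By Riemann's inequality, a bundle of rank $p$ without sections has degree at most $-p$. So among the bundles $\ff^{\lambda+\kappa}$, $\kappa\in\mathbb Z^p_{\ge0}$, that have no sections, we can choose one of largest degree. Call it $E$. Raising $\kappa_j$ by one produces a global section $y_j$ that is not a section of $E$. After scaling, its coordinates (\ref{coord}) for $E$ at $a_1$ are $z^{-1}e_j+O(1)$, where $e_j$ is the $j$-th standard basis vector. Thus $y_1,\dots,y_p$ are sections of $E(a_1)=\ff^{\lambda+\kappa+(1,\dots,1)}$ and form a basis of its fibre at $a_1$.

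Suppose that a nontrivial constant combination $y$ of the $y_j$ vanishes at a point $a\ne a_1$. If $g$ is a rational function with divisor $[a_1]-[a]$, then $gy$ is a nonzero section of $E$, which is impossible. So the $y_j$ form a basis of every fibre of $E(a_1)$.
\end{proof}

\noindent
Put $c=1+\binom p2\sum_{i=1}^n(r_i+1)$. This number does not depend on $\lambda$.

\begin{lemma}\label{wr}
If $\lambda$ is admissible, $(\ff^\lambda,\nabla)$ is stable and $\deg\ff^\lambda=-c$, then $H^0(\ff^\lambda)=0$.
\end{lemma}

\begin{proof}
Let $D$ be the covariant derivative along a nonzero holomorphic vector field on $\pp$. It raises the order of a pole at $a_i$ by at most $r_i+1$, and creates no poles outside $\cd$. Suppose that $y\ne0$ is a global section, and let $k$ be maximal with
$$w=y\wedge Dy\wedge\dots\wedge D^{k-1}y\ne0 .$$
The $k$ factors span a stabilized subbundle $W^\lambda$, possibly all of $\ff^\lambda$. The section $w$ of $\det W^\lambda$ has at most $\binom k2\sum(r_i+1)$ poles, counted with multiplicity. By stability,
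$$-c=\deg\ff^\lambda\ \ge\ \frac pk\deg W^\lambda\ \ge\ -\frac{p(k-1)}2\sum_{i=1}^n(r_i+1)\ \ge\ 1-c,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first find a real vector $\xi$ such that
\begin{itemize}
\item[(a)] $\xi_{bj}>\xi_{bk}$ whenever $j<k$ and $(J_b)_{jk}\ne0$;
\item[(b)] $\delta_\ff(\xi)=0$, and $\delta_W(\xi)<0$ for every stabilized $W\ne0,\ff$.
\end{itemize}
Put $\xi_{bj}=\lambda^0_{bj}+\sigma_{bj}-\varepsilon j$ with $\varepsilon>0$. Then (a) holds, because $(J_b)_{jk}\ne0$ implies $\lambda^0_{bj}\ge\lambda^0_{bk}$ and $\sigma_{bj}=\sigma_{bk}$. By Lemma \ref{deg}, the finitely many strict inequalities $\delta_W(\xi)/\rk W<\delta_\ff(\xi)/p$ hold for $\varepsilon=0$, hence for small $\varepsilon$. Adding a constant $\gamma$ to all coordinates of $\xi$ adds $n\gamma$ to both sides, so a suitable $\gamma$ gives (b).

\medskip\noindent
Now let $N\to+\infty$, and round $N\xi$ to an integer vector. The degree of the corresponding bundle stays bounded, by Lemma \ref{deg} and (b). In view of (\ref{add}), a bounded change of one coordinate at $a_1$ gives an integer vector $\lambda$ with
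$$\lambda=N\xi+O(1),\qquad \deg\ff^\lambda=-c .$$
By (b), $\deg W^\lambda=N\delta_W(\xi)+O(1)$ tends to $-\infty$, uniformly in $W\ne0,\ff$. For the indices in (a), $\lambda_{bj}-\lambda_{bk}$ tends to $+\infty$. Fix $N$ so large that $(\ff^\lambda,\nabla)$ is stable and all these differences are at least $c$. In particular $\lambda$ is admissible.

\medskip\noindent
By Lemma \ref{wr}, $\ff^\lambda$ has no sections. By Lemma \ref{max}, $\ff^{\lambda+\nu}$ is trivial for some $\nu\in\mathbb Z^p_{\ge0}$. A trivial bundle has degree zero, so (\ref{add}) gives $\nu_1+\dots+\nu_p=c$. Hence $0\le\nu_j\le c$ for all $j$, and $\lambda+\nu$ is still admissible.
\end{proof}

\noindent
{\bf Remark} One can also ensure that the points with $r_i=0$ are actual poles. Conditions (a) and (b) are open in the hyperplane $\delta_\ff=0$, so unless $n=p=1$ we may take all coordinates of $\xi$ to be nonzero. By (\ref{sys}), the residue at such a point then has eigenvalues $N\xi_{bj}+O(1)$, which are nonzero for large $N$. If $n=p=1$ and $r_1=0$, the only possible system is $dy=0$.

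\medskip\noindent
The vector $\lambda^0=0$ is admissible, and stability is an empty condition when no proper subbundle is stabilized. We thus recover Corollaries 1 and 2 of \cite{BMM}, and with them the theorem of Bolibruch and Kostov.

\begin{corollary}
Suppose that some point of $\cd$ is without roots. If $\nabla$ stabilizes no proper nonzero subbundle of $\ff$, for instance if the monodromy is irreducible, then the generalized Riemann-Hilbert problem for $\mm$ is solvable.
\end{corollary}

\end{document}
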